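\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\Der}{\mathcal D}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}
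\title[Trivial extensions of Gorenstein algebras]{Gorenstein symmetry fails for trivial extensions of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that over every field there is a finite dimensional Iwanaga--Gorenstein algebra with a trivial extension whose selfinjective dimension is finite on exactly one side. Hence the stabilisation condition in the criterion of Chen and Hu is not automatic. The proof converts an arbitrary counterexample to the Gorenstein symmetry conjecture into one of this form. We also show that Gorenstein symmetry fails for gendo-symmetric algebras of arbitrarily large dominant dimension.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the behaviour of Gorenstein symmetry under trivial extensions. For the origin of the Gorenstein symmetry conjecture see \cite[p.~150]{AR91} and \cite[p.~410]{ARS95}, and for the homological algebra of trivial extensions see \cite{FGR75,MY20a}.

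We fix a field $K$. Algebras, modules and bimodules are finite dimensional over $K$, and modules are right modules unless we say otherwise. An algebra $A$ is \emph{Gorenstein} (or Iwanaga--Gorenstein) if both $\idim A_A$ and $\idim{}_AA$ are finite. It satisfies \emph{Gorenstein symmetry} if
\[
\idim A_A<\infty\quad\Longleftrightarrow\quad\idim{}_AA<\infty.
\]
The \emph{trivial extension} $R\ltimes M$ of an algebra $R$ by a bimodule $M$ is the algebra $R\oplus M$ in which $M^2=0$. We call $R$ its \emph{base}.

The conjecture that every algebra satisfies Gorenstein symmetry was recently disproved by Enomoto \cite[Theorem~7.5]{Eno26}, and Tang gave a shorter proof \cite[Theorem~1.1]{Tan26}. We quote these preprints from \cite[\S1]{CH26}, and we need only the following statement.
\begin{enumerate}[label=\textup{(E)}]
\item Over every field there is an algebra that does not satisfy Gorenstein symmetry.
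\end{enumerate}

Chen and Hu \cite{CH26} then asked when the property passes to trivial extensions. Their main result builds on work of Minamoto and Yamaura \cite{MY20a,MY20b}. Let $R$ be Gorenstein and suppose that $A=R\ltimes M$ has $\idim A_A<\infty$. Then by \cite[Theorem~1.1]{CH26}, $A$ is Gorenstein if and only if the chain of thick subcategories
\begin{equation}\label{eq:chain}
\thick(R)\supseteq\thick(M)\supseteq\thick(M\Lo_RM)\supseteq\cdots
\end{equation}
stabilises. They prove that all trivial extensions of $R$ satisfy Gorenstein symmetry in each of the following cases:
\begin{enumerate}
\item $R$ is selfinjective;
\item $R$ is piecewise hereditary;
\item $R$ is Gorenstein, and its category of perfect complexes has the descending chain condition on finitely generated thick subcategories.
\end{enumerate}
They also construct trivial extensions for which Gorenstein symmetry fails. The bases of these examples have infinite selfinjective dimension on both sides \cite[Theorems~1.3 and~7.2]{CH26}. This leaves open whether Gorenstein symmetry holds for all trivial extensions of Gorenstein algebras, that is, whether \eqref{eq:chain} always stabilises in the situation above. We show that it does not.

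\begin{theorem}\label{thm:A}
Over every field there are a Gorenstein algebra $R$ and an $R$-bimodule $M$ such that $A=R\ltimes M$ satisfies
\[
\idim A_A<\infty\qquad\text{and}\qquad\idim{}_AA=\infty.
\]
\end{theorem}

Call a perfect complex $X$ over an algebra $\Gamma$ \emph{pretilting} if $\Hom(X,X[i])=0$ for all $i\neq0$, and \emph{tilting} if moreover $\Gamma\in\thick(X)$. Theorem~\ref{thm:A} rests on the following construction, which does not use (E).

\begin{theorem}\label{thm:B}
Let $\Gamma$ be a Gorenstein algebra, and let $X$ be a pretilting complex over $\Gamma$ with $\End(X)\cong\Gamma$ that is not tilting. Then there are a Gorenstein algebra $R$ and an $R$-bimodule $M$ such that $A=R\ltimes M$ has $\idim A_A<\infty$ and $\idim{}_AA=\infty$. If $\Gamma$ has finite global dimension, then $R$ can be chosen of finite global dimension.
\end{theorem}

To apply Theorem~\ref{thm:B}, we induce the injective cogenerator of a counterexample $\Lambda$ to the symmetric algebra $\Lambda\ltimes\Hom_K(\Lambda,K)$. Rickard used this induction for tilting complexes \cite[Theorem~3.1]{Ric89}, and Enomoto and Marczinzik used its $r$-fold version to move selforthogonal modules to selfinjective algebras \cite{EM26}. In our case the result is a complex, whereas a trivial extension requires a module. The main step is therefore to shorten the complex by enlarging the algebra. We do this while keeping the algebra Gorenstein and keeping the functor back to $\Gamma$ represented by a module.

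Chen and Hu single out two classes of Gorenstein bases in \cite[Question~B]{CH26}: those of selfinjective dimension one and those of finite global dimension. We do not decide these two special cases. Theorem~\ref{thm:A} shows that neither can follow from the Gorenstein property alone. By Theorem~\ref{thm:B}, a positive answer for the second class would force every pretilting complex $X$ with $\End(X)\cong\Gamma$ over an algebra $\Gamma$ of finite global dimension to be tilting.

Our last result concerns dominant dimension. Auslander and Reiten proved Gorenstein symmetry under the Auslander condition \cite[Corollary~5.5]{AR94}, and so for all algebras of infinite dominant dimension. An algebra is \emph{gendo-symmetric} if it is the endomorphism algebra of a generator over a symmetric algebra \cite{FK11}.

\begin{theorem}\label{thm:C}
Over every field there are gendo-symmetric algebras of arbitrarily large dominant dimension that do not satisfy Gorenstein symmetry.
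\end{theorem}

\section{Preliminaries}
We write $D=\Hom_K(-,K)$ and $\otimes=\otimes_K$. For an algebra $B$, let $\Der(B)$ be the derived category of all right $B$-modules, not necessarily finite dimensional. The smallest thick subcategory containing $Z$ is $\thick(Z)$, and $\per B=\thick(B)$. Complexes are indexed cohomologically, and endomorphisms act on the left. Note that $\idim{}_BB=\pdim(DB)_B$.

Over a Gorenstein algebra $B$, a bounded complex of left or of right modules is perfect if and only if it has finite injective dimension. In particular $\thick(DB)=\per B$.

For a $B$-module $N$, the \emph{one-point extension} is
\[
B[N]=\begin{pmatrix}K&N\\0&B\end{pmatrix}.
\]
We regard $B$-modules as $B[N]$-modules through the projection $B[N]\to B$. The first lemma is well known.

\begin{lemma}\label{lem:onepoint}
If $B$ is Gorenstein and $\pdim N<\infty$, then $B[N]$ is Gorenstein. If $B$ has finite global dimension, then so has $B[N]$.
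\end{lemma}
\begin{proof}
Put $B'=B[N]$, let $f$ be the identity of the corner $K$, and let $e=1-f$.

The right module $B=eB'$ is projective, and the simple right module at $f$ has syzygy $N$. For a right $B'$-module $L$, the subspace $Le$ is a submodule, and $L/Le$ is a sum of copies of that simple module. So $\pdim L<\infty$ whenever $Le$ has finite projective dimension over $B$.

The left module $B'f$ is simple and projective. For a left $B'$-module $L$, the subspace $fL$ is therefore a projective submodule, with quotient the $B$-module $eL$. Taking $L=B'e$ gives $\pdim{}_{B'}B\leq1$. So $\pdim L<\infty$ whenever $eL$ has finite projective dimension over $B$.

This proves the second assertion. The first follows because $(DB')e=DB$ and $e(DB')=DN\oplus DB$ have finite projective dimension over $B$.
\end{proof}

The next two lemmas are special cases of results of Minamoto and Yamaura; see \cite[Theorem~5.10]{MY20a}, \cite{MY20b} and \cite[\S\S1--2]{CH26}. We include direct proofs.

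\begin{lemma}\label{lem:finite}
Let $A=R\ltimes M$, and suppose that $\Ext^i_R(M,M)=0$ for all $i>0$. Let $Z\in\Der(R)$ be the cone of the left multiplication map $\lambda:R\to\End_R(M)$. If $M_R$ and $Z$ have finite injective dimension and $\RHom_R(M,Z)=0$, then $\idim A_A<\infty$.
\end{lemma}
\begin{proof}
We view $R$-modules as $A$-modules through $A\to R$. For every $R$-module $I$ there is a natural exact sequence of $A$-modules
\begin{equation}\label{eq:coind}
0\longrightarrow I\longrightarrow\Hom_R(A,I)\longrightarrow\Hom_R(M,I)\longrightarrow0,
\end{equation}
and the middle term is injective if $I$ is injective over $R$.

As $\Ext_R^i(A,M)=0$ for $i>0$, the $A$-module $\Hom_R(A,M)$ has finite injective dimension. Let $\pi:A\to M$ be the projection and define the $A$-linear map
\[
\theta:A\longrightarrow\Hom_R(A,M),\qquad\theta(a)(b)=\pi(ab).
\]
It maps $0\to M\to A\to R\to0$ to the sequence \eqref{eq:coind} for $I=M$, by the identity on the first term and by $\lambda$ on the third. Hence $\cone(\theta)\cong Z$ in $\Der(A)$.

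Now represent $Z$ by a bounded complex $I$ of injective $R$-modules. The complex $\Hom_R(M,I)$ is acyclic, so \eqref{eq:coind} gives $Z\cong\Hom_R(A,I)$ in $\Der(A)$. Thus both the target and the cone of $\theta$ have finite injective dimension over $A$, and so has $A$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $R$ be Gorenstein, $A=R\ltimes M$ and $F=-\Lo_RM$. If $\idim{}_AA<\infty$, then $F^jR\in\thick(F^{j+1}R)$ for some $j\geq0$.
\end{lemma}
\begin{proof}
Grade $A$ with $R$ in degree $0$ and $M$ in degree $1$. Then $DA$ has $DM$ in degree $-1$ and $DR$ in degree $0$. Its minimal graded projective resolution $Q$ is bounded by assumption. Write $Q\otimes_AR=\bigoplus_jT_j$ for the decomposition by internal degree. Each $T_j$ is a perfect complex over $R$, and only finitely many are nonzero.

Tensoring $Q$ with $0\to M\to A\to R\to0$ gives triangles
\[
FT_{j-1}\longrightarrow(DA)_j\longrightarrow T_j\longrightarrow FT_{j-1}[1]
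\]
in $\Der(R)$. Therefore $T_j\cong F^jT_0[j]$ for $j\geq0$, and $F^jT_0=0$ for large $j$. Applying $F^j$ to the triangle of degree zero yields
\[
F^j(DR)\cong F^{j+1}T_{-1}\in\thick(F^{j+1}R).
\]
It remains to use $R\in\thick(DR)$.
\end{proof}

We also need Keller's lifting of a pretilting complex to a complex of bimodules \cite{Kel93}.

\begin{lemma}\label{lem:lift}
Let $X\in\per B$ be pretilting and let $\Gamma=\End(X)$. Then $X$ is isomorphic in $\Der(B)$ to a bounded complex $X'$ of $\Gamma$-$B$-bimodules for which the canonical map $\Gamma\to\RHom_B(X',X')$ is an isomorphism.
\end{lemma}
\begin{proof}
Represent $X$ by a bounded complex of projectives, and let $\mathcal E$ be the truncation $\tau_{\leq0}$ of its dg endomorphism algebra. Then $\mathcal E\to\Gamma$ is a quasi-isomorphism of dg algebras, and we take $X'=\Gamma\Lo_{\mathcal E}X$.
\end{proof}

\section{Proof of the main results}
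We first describe the enlargements of an algebra that we allow and give two examples of them. Combining the two will shorten any pretilting complex.

For a complex $U$ of $\Gamma$-$B$-bimodules, put $U^\vee=\RHom_B(U,B)$. This is a complex of $B$-$\Gamma$-bimodules.

\begin{definition}\label{def:host}
Let $\Gamma$ be a Gorenstein algebra. A \emph{host} for $\Gamma$ is a pair $(B,U)$, where $B$ is an algebra and $U$ is a bounded complex of $\Gamma$-$B$-bimodules, such that the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $B$ is Gorenstein, and it has finite global dimension if $\Gamma$ has.
\item $U\in\per B$, and the canonical map $\Gamma\to\RHom_B(U,U)$ is an isomorphism.
\item In $\Der(\Gamma)$, the complex $U^\vee$ is isomorphic to a shift of $\Gamma$.
\end{enumerate}
\end{definition}

By (H2), the functor $-\Lo_\Gamma U:\Der(\Gamma)\to\Der(B)$ is fully faithful and preserves perfect complexes. In particular it preserves pretilting complexes. The pair $(\Gamma,\Gamma)$ is a host for $\Gamma$.

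\begin{lemma}\label{lem:compose}
If $(B,U)$ is a host for $\Gamma$ and $(B',V)$ is a host for $B$, then $(B',U\Lo_BV)$ is a host for $\Gamma$.
\end{lemma}
\begin{proof}
Condition (H1) is clear, and (H2) holds since $-\Lo_BV$ is fully faithful and preserves perfect complexes. Choose $t$ with $V^\vee\cong B[t]$ in $\Der(B)$. Then in $\Der(\Gamma)$ we have
\[
(U\Lo_BV)^\vee\cong\RHom_B(U,V^\vee)\cong U^\vee[t],
\]
which gives (H3).
\end{proof}

For $n\geq1$, let $C_n$ be the algebra with basis $e_0,\ldots,e_n,a_1,\ldots,a_n$, where the $e_i$ are orthogonal idempotents with sum $1$, and
\[
a_i=e_{i-1}a_ie_i,\qquad a_ia_j=0\quad\text{for all }i,j.
\]
It has finite global dimension. Let $S_i$ be the simple top of $e_iC_n$ and put $S=S_0$. The minimal projective resolution of $S$ is
\begin{equation}\label{eq:resS}
P_S=\bigl(e_nC_n\xrightarrow{\,a_n\cdot\,}e_{n-1}C_n\longrightarrow\cdots\xrightarrow{\,a_1\cdot\,}e_0C_n\bigr).
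\end{equation}
Its dual is the complex $C_ne_0\to\cdots\to C_ne_n$, whose only cohomology is the top of $C_ne_n$. Thus, as complexes of vector spaces,
\begin{equation}\label{eq:extS}
\RHom_{C_n}(S,S)\cong K,\qquad\RHom_{C_n}(S,C_n)\cong K[-n].
\end{equation}

A module $N$ over $B\otimes C_n$ is the same thing as a complex of $B$-modules
\begin{equation}\label{eq:complex}
Ne_0\xrightarrow{\,\cdot a_1\,}Ne_1\longrightarrow\cdots\xrightarrow{\,\cdot a_n\,}Ne_n
\end{equation}
in degrees $0,\ldots,n$. This complex is isomorphic to $\Hom_{C_n}(P_S,N)$.

\begin{lemma}\label{lem:chain}
Let $B$ be Gorenstein. Then $(B\otimes C_n,B\otimes S)$ is a host for $B$. Moreover, a module $N$ over $B\otimes C_n$ has finite projective dimension if every $Ne_i$ has finite projective dimension over $B$.
\end{lemma}
\begin{proof}
The module $N$ has a filtration with factors $Ne_i\otimes S_i$. This proves the last assertion and the part of (H1) on global dimension. The bimodule $DB\otimes DC_n$ has finite projective dimension on each side, so $B\otimes C_n$ is Gorenstein. Conditions (H2) and (H3) follow from \eqref{eq:resS} and \eqref{eq:extS} by tensoring with $B$.
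\end{proof}

The second example is mutation through an exceptional object, in the sense of Bondal \cite{Bon90}. Let $B$ be Gorenstein, let $N$ be a $B$-module of finite projective dimension, and put $B'=B[N]$. Let $G=K\oplus N$ be the first row of $B'$. Then $B'=G\oplus B$ as a right module and $\End_{B'}(G)=K$. For every $B$-module $L$ we have
\begin{equation}\label{eq:G}
\Hom_{B'}(G,L)=0,\qquad\Hom_{B'}(L,G)=\Hom_B(L,N).
\end{equation}
Choose a basis $(n_j)$ of $N$ with dual basis $(\varphi_j)$, and define
\[
\eta:B\longrightarrow DN\otimes G,\qquad\eta(b)=\sum_j\varphi_j\otimes n_jb=\sum_jb\varphi_j\otimes n_j.
\]
This is a map of $B$-$B'$-bimodules. Put $V_N=\cone(\eta)$.

Let $L$ be a bounded complex of projective $B$-modules. Since $L\otimes_BDN\cong D\Hom_B(L,N)$, we have
\begin{equation}\label{eq:mutation}
L\otimes_BV_N\cong\cone\bigl(\eta_L:L\longrightarrow D\Hom_B(L,N)\otimes G\bigr).
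\end{equation}
Here $\eta_L$ is the coevaluation map. Thus every chain map $h:L\to N\subseteq G$ is the composite of $\eta_L$ with evaluation at $h$.

\begin{lemma}\label{lem:mutation}
The pair $(B[N],V_N)$ is a host for $B$.
\end{lemma}
\begin{proof}
Condition (H1) is Lemma~\ref{lem:onepoint}. Write $V=V_N$. Its two terms are projective over $B'$, so $V\in\per B'$.

The map $\Hom_{B'}(\eta,G)$ is the canonical isomorphism $DDN\to N$. Hence $\RHom_{B'}(V,G)=0$. By \eqref{eq:G}, the projection $V\to B[1]$ induces an isomorphism
\[
B[-1]=\RHom_{B'}(B[1],B)\longrightarrow\RHom_{B'}(V,B)
\]
in $\Der(B)$. As $B'=G\oplus B$, we obtain $V^\vee\cong B[-1]$ in $\Der(B)$. This is (H3).

The kernel of $V\to B[1]$ is a sum of copies of $G$. So we also obtain isomorphisms
\[
\RHom_{B'}(V,V)\cong\RHom_{B'}(V,B[1])\cong B
\]
in $\Der(B)$ which send the identity to $1$. This proves (H2).
\end{proof}

The following proposition is the key step.

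\begin{proposition}\label{prop:shorten}
Let $B$ be Gorenstein and let $Z\in\per B$ be pretilting. Then there is a host $(R,U)$ for $B$ such that the cohomology of $Z\Lo_BU$ is concentrated in one degree.
\end{proposition}
\begin{proof}
After a shift, the cohomology of $Z$ lies in degrees $0,\ldots,m$ for some $m\geq0$. If $m=0$, take $(B,B)$. Let $m\geq1$. By Lemma~\ref{lem:compose} and induction, it suffices to find a host over which the image of $Z$ has cohomology in degrees $0,\ldots,m-1$.

Represent $Z$ by a bounded complex of projectives. Since $B$ is Gorenstein, there is a quasi-isomorphism
\[
q:Z\longrightarrow I=(I^0\longrightarrow I^1\longrightarrow\cdots\longrightarrow I^n)
\]
with $n\geq1$ and all $I^i$ injective. Put $B_1=B\otimes C_n$, and let $N$ be the $B_1$-module that corresponds to $I$ under \eqref{eq:complex}. Each $I^i$ has finite projective dimension, so $\pdim N<\infty$ by Lemma~\ref{lem:chain}.

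The image of $Z$ in the host $(B_1,B\otimes S)$ is represented by the complex of projectives $L=Z\otimes P_S$. Its cohomology is $H^i(L)=H^i(Z)\otimes S$. Adjunction gives
\begin{equation}\label{eq:adj}
\Hom_{B_1}(L,N)\cong\Hom_B\bigl(Z,\Hom_{C_n}(P_S,N)\bigr)\cong\Hom_B(Z,I).
\end{equation}
As $Z$ is pretilting, this complex has cohomology only in degree zero.

Let $h:L\to N$ be the chain map that corresponds to $q$ under \eqref{eq:adj}. We have $Le_0=Z$, because $e_iC_ne_0=0$ for $i>0$. The restriction of $h$ to $Le_0$ is the map $Z\to Ne_0=I^0$ given by $q^0$. It identifies $H^0(Z)$ with the kernel of $I^0\to I^1$. Since $H^0(L)=H^0(L)e_0$, the map $H^0(h)$ is injective.

Now pass to the host $(B_1[N],V_N)$ for $B_1$, and consider the map $\eta_L$ of \eqref{eq:mutation}, with $B_1$ in place of $B$. By \eqref{eq:adj}, its target has cohomology only in degree zero. The map $H^0(\eta_L)$ is injective, since $h:L\to N\subseteq G$ factors through $\eta_L$. The long exact sequence therefore gives
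\[
H^{-1}(\cone\eta_L)=0,\qquad H^i(\cone\eta_L)\cong H^{i+1}(L)\quad(i\neq-1,0).
\]
So $L\otimes_{B_1}V_N$ has cohomology in degrees $0,\ldots,m-1$. The composite of the two hosts has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:lift}, we may assume that $X$ is a complex of $\Gamma$-bimodules and that
\[
H=-\Lo_\Gamma X:\Der(\Gamma)\longrightarrow\Der(\Gamma)
\]
is fully faithful. Proposition~\ref{prop:shorten} provides a host $(R,U)$ for $\Gamma$ such that $X\Lo_\Gamma U$ has cohomology in one degree. By (H1), the algebra $R$ is Gorenstein, and it has finite global dimension if $\Gamma$ has.

Shift $U$ so that $U^\vee$ has cohomology in degree zero. Then shift $X$ so that $X\Lo_\Gamma U$ has cohomology in degree zero. We obtain bimodules
\[
{}_RP_\Gamma\cong U^\vee,\qquad{}_\Gamma Y_R\cong X\Lo_\Gamma U.
\]
Here $P_\Gamma\cong\Gamma_\Gamma$ by (H3), and $\pdim{}_RP<\infty$ since $U\in\per R$. Define
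\[
M=P\otimes_\Gamma Y,\qquad A=R\ltimes M.
\]

Consider the functors
\[
\Phi_!=-\Lo_\Gamma U,\qquad
\Phi=\RHom_R(U,-)\cong-\Lo_RP,\qquad
\Phi_*=\RHom_\Gamma(P,-).
\]
The functor $\Phi:\Der(R)\to\Der(\Gamma)$ has left adjoint $\Phi_!$ and right adjoint $\Phi_*$. Since $\Phi_!$ is fully faithful, so is $\Phi_*$. Moreover,
\begin{equation}\label{eq:F}
F:=-\Lo_RM\cong\Phi_!H\Phi,\qquad\Phi\Phi_!\cong\operatorname{id},\qquad\Phi R\cong\Gamma.
\end{equation}

We first verify the hypotheses of Lemma~\ref{lem:finite}. The module $M_R\cong\Phi_!H(P)$ is perfect, so it has finite injective dimension. As $\Phi_!H$ is fully faithful and $P_\Gamma$ is projective, we have $\Ext^i_R(M,M)=0$ for $i>0$. For the same reason, $-\otimes_\Gamma Y$ gives an isomorphism $\End_\Gamma(P)\cong\End_R(M)$. It identifies $\lambda$ with the unit
\[
u:R\longrightarrow\Phi_*\Phi R=\End_\Gamma(P).
\]

Put $Z=\cone(u)$. Since $\Gamma$ is Gorenstein, $\Phi R\cong\Gamma$ lies in $\thick(D\Gamma)$. Hence $\Phi_*\Phi R$ lies in the thick subcategory generated by $\Phi_*(D\Gamma)\cong DP$. The $R$-module $DP$ has finite injective dimension, because $\pdim{}_RP<\infty$. So has $R$, and therefore so has $Z$.

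Since $\Phi_*$ is fully faithful, $\Phi(u)$ is invertible. Thus $\Phi Z=0$, and
\[
\RHom_R(M,Z)\cong\RHom_\Gamma(H(P),\Phi Z)=0.
\]
Lemma~\ref{lem:finite} now gives $\idim A_A<\infty$.

Suppose that also $\idim{}_AA<\infty$. By Lemma~\ref{lem:stable}, we have $F^jR\in\thick(F^{j+1}R)$ for some $j$. Applying $\Phi$ and using \eqref{eq:F}, we get
\[
H^j\Gamma\in\thick(H^{j+1}\Gamma)=\thick(H^jX).
\]
The functor $H^j$ is fully faithful and $\thick(X)$ is idempotent complete. So $\thick(H^jX)$ is the essential image of $\thick(X)$, and it follows that $\Gamma\in\thick(X)$. This contradicts the assumption that $X$ is not tilting.
\end{proof}

It remains to supply $\Gamma$ and $X$. For an algebra $\Lambda$, write $T(\Lambda)=\Lambda\ltimes D\Lambda$. This algebra is symmetric. The computation of the endomorphism algebra below is the one in \cite[Theorem~3.1]{Ric89}.

\begin{proposition}\label{prop:symmetric}
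Let $\Lambda$ be an algebra with
\begin{equation}\label{eq:Lambda}
\pdim(D\Lambda)_\Lambda<\infty\qquad\text{and}\qquad\idim\Lambda_\Lambda=\infty,
\end{equation}
and put $\Gamma=T(\Lambda)$. Then $X=D\Lambda\Lo_\Lambda\Gamma$ is a pretilting complex over $\Gamma$ with $\End(X)\cong\Gamma$, and $X$ is not tilting.
\end{proposition}
\begin{proof}
Let $L$ be a finite projective resolution of $(D\Lambda)_\Lambda$, so that $X=L\otimes_\Lambda\Gamma$. For projective $\Lambda$-modules $Q$ and $Q'$ there is an isomorphism
\[
\Hom_\Lambda(Q,Q'\otimes_\Lambda D\Lambda)\cong D\Hom_\Lambda(Q',Q),
\]
natural in both variables. It gives isomorphisms of complexes
\begin{align*}
\Hom_\Gamma(X,X)&\cong\Hom_\Lambda(L,L)\oplus\Hom_\Lambda(L,L\otimes_\Lambda D\Lambda)\\
&\cong\Hom_\Lambda(L,L)\oplus D\Hom_\Lambda(L,L).
\end{align*}
The complex $\Hom_\Lambda(L,L)$ computes $\RHom_\Lambda(D\Lambda,D\Lambda)\cong\Lambda$. Hence $X$ is pretilting and $\End(X)\cong\Lambda\oplus D\Lambda$.

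The first summand is a subalgebra. By naturality, it acts on the second through the usual bimodule structure of $D\Lambda$. A map in the second summand has its image in $L\otimes_\Lambda D\Lambda$ and vanishes on this subcomplex, so the product of two such maps is zero. Thus $\End(X)\cong T(\Lambda)$.

If $\Gamma\in\thick(X)$, then applying $-\Lo_\Gamma\Lambda$ gives $\Lambda\in\thick(D\Lambda)$. This is impossible, since $\idim\Lambda_\Lambda=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take an algebra $\Lambda$ as in (E). Passing to the opposite algebra if necessary, we may assume \eqref{eq:Lambda}. Now apply Theorem~\ref{thm:B} to the symmetric algebra $\Gamma$ and the complex $X$ of Proposition~\ref{prop:symmetric}.
\end{proof}

\section{Gendo-symmetric algebras and dominant dimension}
The \emph{dominant dimension} $\domdim A$ is the number of consecutive projective terms at the start of the minimal injective coresolution of $A_A$. We use M\"uller's theorem \cite[Lemma~3]{Mue68} in the following form. If $\Sigma$ is selfinjective and $\Ext_\Sigma^i(Y,Y)=0$ for $0<i<n$, then
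\[
\domdim\End_\Sigma(\Sigma\oplus Y)\geq n+1.
\]

Let $\Lambda$ be an algebra and let $n\geq2$. Put $C=C_n$ and $B=\Lambda\otimes C$, and write $e_i$ also for $1\otimes e_i$. Let $e_i^*,a_i^*$ be the dual basis of $DC$. Then
\[
a_i^*=e_ia_i^*e_{i-1},\qquad a_i^*a_i=e_i^*,\qquad a_ia_i^*=e_{i-1}^*,
\]
and each $e_i^*$ is annihilated on both sides by all $a_j$. So $D\Lambda\otimes e_0^*$ is an ideal of $T(B)$, and we define
\[
A_n=T(B)/(D\Lambda\otimes e_0^*).
\]

\begin{lemma}\label{lem:gendo}
The algebra $A_n$ is gendo-symmetric and $\domdim A_n\geq n+1$.
\end{lemma}
\begin{proof}
Write $A=A_n$ and $e=1-e_0$. Then $B'=eBe$ is isomorphic to $\Lambda\otimes C_{n-1}$, and $\Sigma=eAe\cong T(B')$ is symmetric. The other three corners are
\[
e_0Ae_0=\Lambda,\qquad Y:=e_0Ae=\Lambda\otimes a_1,\qquad eAe_0=D\Lambda\otimes a_1^*.
\]
The $\Sigma$-module $Y$ is annihilated by $DB'$. As a $B'$-module it is $\Lambda\otimes S$, where $S$ is the simple $C_{n-1}$-module of \eqref{eq:resS}.

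Left multiplication gives an algebra map $A\to\End_\Sigma(Ae)=\End_\Sigma(\Sigma\oplus Y)$. It is clearly bijective on $eAe$, $e_0Ae$ and $e_0Ae_0$. On the remaining corner, $\varphi\otimes a_1^*$ is sent to the map $Y\to\Sigma$ with $1\otimes a_1\mapsto\varphi\otimes e_1^*$. This assignment is injective. It is bijective because $\Hom_\Sigma(Y,\Sigma)\cong DY$ has dimension $\dim\Lambda$. Hence $A\cong\End_\Sigma(\Sigma\oplus Y)$.

The exact sequence $0\to DB'\to\Sigma\to B'\to0$ gives a triangle
\[
W\longrightarrow Y\Lo_{B'}\Sigma\longrightarrow Y\longrightarrow W[1],\qquad W=Y\Lo_{B'}DB'\cong D\RHom_{B'}(Y,B').
\]
By \eqref{eq:extS}, the complex $W[1]$ has cohomology only in degree $-n$, and
\[
\RHom_\Sigma(Y\Lo_{B'}\Sigma,Y)\cong\RHom_{B'}(Y,Y)\cong\Lambda.
\]
It follows that $\Ext_\Sigma^i(Y,Y)=0$ for $0<i<n$, and M\"uller's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
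By (E), there is an algebra $\Lambda$ satisfying \eqref{eq:Lambda}. Put $A=A_n$. In view of Lemma~\ref{lem:gendo}, it suffices to show that $\pdim(DA)_A<\infty$ and $\idim A_A=\infty$.

We have $e_0A=e_0B$. For $i\geq1$, the right module $e_iDC$ has basis $a_i^*,e_i^*$ and is isomorphic to $e_{i-1}C$. This gives exact sequences of $A$-modules
\[
0\longrightarrow D\Lambda\otimes e_{i-1}C\longrightarrow e_iA\longrightarrow e_iB\longrightarrow0.
\]
The left term has a finite resolution by modules in $\add(e_{i-1}B)$. By induction on $i$, every $e_iB$ has finite projective dimension over $A$. Hence so has every $B$-module of finite projective dimension.

The module $DA$ has the submodule $DB=D\Lambda\otimes DC$, with quotient $\Lambda\otimes\ker e_0^*$. Both are $B$-modules of finite projective dimension. Thus $\pdim(DA)_A<\infty$.

Suppose that $\idim A_A<\infty$, so that $A\in\thick(DA)$. Apply the exact functor $(-)e_0$, with values in modules over $e_0Ae_0=\Lambda$. We have
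\[
Ae_0\cong\Lambda\oplus D\Lambda,\qquad(DA)e_0=D(e_0A)\cong D\Lambda\oplus D\Lambda.
\]
Therefore $\Lambda\in\thick(D\Lambda)$, which contradicts \eqref{eq:Lambda}.
\end{proof}

\end{document}
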